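\documentclass[letterpaper,11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{theorem*}{Theorem}
\newcommand{\supp}{\operatorname{supp}}

\title{Last-Iterate Convergence of Projected Gradient Ascent in\\ Bertrand Competition and First-Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In discretised Bertrand competition, projected gradient ascent is known to converge to equilibrium when profits are concave and enough firms share the lowest cost. For first-price auctions with one or two buyers of highest value, only time-average guarantees are known. We prove last-iterate convergence to a Nash equilibrium for every number of firms, every cost profile, every non-increasing demand, every initial condition, and every common non-summable sequence of step sizes. If two firms share the lowest cost, or if firms start above cost, play stops at an exact equilibrium after finitely many rounds, even when the firms' step sizes are unrelated. In the remaining case, we show that unrelated step sizes can prevent convergence. With two firms of lowest cost starting above cost, we also determine the time to reach competitive prices up to logarithmic factors. For an auction with bid increment $1/n$ and step sizes $1/\sqrt t$ it is $\tilde\Theta(n^2)$ rounds, where the earlier bound, for three tied buyers, was $O(n^{10})$. Finally, we find the exact condition under which semicoarse equilibria certify Nash outcomes.
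\end{abstract}

\allowdisplaybreaks

\section{Introduction}

This paper concerns firms which learn their prices in a Bertrand competition via projected gradient ascent \cite{Z03}. The complete information first-price auction is the special case of inelastic demand. These games have coarse correlated equilibria far from any Nash equilibrium \cite{FLN16,MLJR26}, so the no-external regret property does not determine where learning leads.

Ahunbay and Bichler \cite{AB25} introduced \emph{semicoarse correlated equilibria} to capture further incentive guarantees of gradient ascent. They proved that these are supported on pure Nash equilibria if at least two firms have the lowest cost and profits are strictly concave, or if at least three do and profits are weakly concave. After removing the prices at or below the lowest cost, they deduced convergence in finitely many rounds. This leaves out auctions with one or two buyers of highest value. For those, Ahunbay, Zheng and Lin \cite{AZL26} showed that, when buyers bid below their values, \emph{time-average} welfare and revenue are nearly those of the second-price auction.

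Time averages do not rule out recurring excursions away from equilibrium. For mean-based learners the distinction is real: the last iterate can fail to converge with two buyers of highest value, and even the time average can fail with one \cite{DHLZ22}. We therefore ask:

\emph{``Do the strategies of gradient learners themselves converge to a Nash equilibrium in every Bertrand competition, and if so, how fast?''}

\subsection{Contributions}

Our first result answers the convergence question. It needs no concavity and no ties in costs, and the step sizes need not be small or monotone.

\begin{theorem*}[Informal, Theorem \ref{thm:main}, Proposition \ref{prop:counter}]
For any costs, non-increasing demand and initial strategies, projected gradient ascent with common non-summable step sizes converges to a Nash equilibrium. If two firms have the lowest cost, or if firms start above cost, then it stops at one in finite time, and each firm may use its own step sizes. Otherwise, unrelated step sizes can prevent convergence.
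\end{theorem*}

The proof follows the supports of the strategies. We show that each firm either receives a summable amount of gradient, and so converges, or eventually prices above cost. Among firms of the second kind, the probability of the highest price in use never increases. Unless that price is within two increments of cost, the probability reaches zero and stays there.

Our second result is quantitative. For an auction with $N$ buyers, $m\geq3$ of highest value, and bid increment $1/n$, the bound of \cite[Appendix D.2]{AB25} is of order $m^2N^4n^{10}$ rounds.

\begin{theorem*}[Informal, Theorem \ref{thm:fast}, Corollary \ref{cor:auction}]
Suppose initial bids are below the highest value and step sizes are $1/\sqrt t$. If $m\geq3$, play is at an exact Nash equilibrium after $\tilde O(N^2n^2)$ rounds. If $m=2$, from then on the two top buyers bid within two increments of their value. The bound is optimal up to logarithmic factors.
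\end{theorem*}

Lastly, we replace the concavity conditions in the equilibrium theorems of \cite{AB25} by one that is both necessary and sufficient.

\begin{theorem*}[Informal, Theorem \ref{thm:lp}]
With at least two firms of lowest cost $c/n$, some semicoarse equilibrium puts mass on a non-Nash outcome if and only if demand is constant on the first three prices above $c/n$ and all but two firms have cost at least $(c+3)/n$.
\end{theorem*}

\subsection{Related Work}

The closest works are \cite{AB25} and \cite{AZL26}. Our comparison of the highest price with the average of the lower ones is a round-by-round version of the uniform deviations of \cite{AB25}, and the energy used for our rate is a relative of their quadratic potentials. Eliminating bids one at a time is the scheme of \cite{DHLZ22} and \cite{AZL26}; the latter carries it out in time-average, through cubic potentials. Their theorem needs only the two top buyers to learn. The same is true of our Theorems \ref{thm:epochs} and \ref{thm:fast}, which assume these buyers are tied. Theorem \ref{thm:main} concerns the whole profile and assumes that all firms learn.

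The regret guarantees of gradient ascent are now known well beyond linear deviations, through first-order equilibria \cite{A24}, proximal regret \cite{CDLWZ25} and exact-form regret \cite{SFJ26}. These are statements about time averages, as are the results of \cite{NZ26} on domination-avoiding learners in pricing games. For games with private information, \cite{BDBAPS26} study Bayesian semicoarse equilibria, and \cite{BHH26} prove last-iterate convergence of symmetric gradient play in a class of pricing games. Our model has complete information, and we assume no symmetry.

\section{Preliminaries}

We write $y^+=\max\{y,0\}$. Intervals of prices or rounds contain integers only. For a distribution $x$ on prices, $x(B)$ is the mass of the set $B$ and $x(>k)$ is the mass above $k$. The point mass at $k$ is $e_k$.

\subsection{Bertrand Competition \& First-Price Auctions}

We use the model of \cite{AB25}, measuring prices in increments of $1/n$. There are $N\geq2$ firms with integer costs $c=c_1\leq\dots\leq c_N$ in $[0,n]$, of which $m$ have cost $c$. Each posts a price in $[0,n]$. The lowest posted price is the \textbf{market price}, and the firms posting it share the market equally. The whole market at price $k$ is worth
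$$\pi_i(k)=(k-c_i)D(k)/n$$
to firm $i$, where the demand $D\geq0$ is non-increasing. We assume throughout that profitable trade is possible: $c<n$ and $\gamma:=\pi_1(c+1)>0$. The case $D\equiv1$ is the first-price auction, with values $1-c_i/n$ and bids $1-k/n$. A strategy of firm $i$ is \textbf{above cost} if it is supported in $(c_i,n]$.

At a mixed-strategy profile, the utility gradient of firm $i$ is $g_i(k)=\pi_i(k)w_i(k)$, where $w_i(k)$ is its expected market share at price $k$. We use two properties.
\begin{itemize}
\item[(P1)] The share $w_i(k)$ is non-increasing in $k$. It lies between $p/N$ and $p$, where $p$ is the probability that all rivals post at least $k$. Hence $g_i$ is non-decreasing on $[0,c_i]$, zero at $c_i$, and non-negative above $c_i$.
\item[(P2)] Suppose $r=K-c_i\geq1$ and some rival is supported in $[0,K]$. Then $K$ can win only in a tie, so $w_i(k)\geq2w_i(K)$ for $k<K$. As $D$ is non-increasing,
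$$g_i(k)\geq\frac{2(k-c_i)}{r}\,g_i(K)\quad(c_i<k<K),\qquad\text{and so}\qquad\sum_{c_i<k<K}g_i(k)\geq(r-1)g_i(K).$$
\end{itemize}

\subsection{Projected Gradient Ascent}

A firm using projected gradient ascent takes $x_i^{t+1}$ to be the Euclidean projection of $x_i^t+\eta_{it}g_i^t$ onto the simplex. Our only standing assumption on step sizes is that $\eta_{it}>0$ and $\sum_t\eta_{it}=\infty$. By the standard formula for this projection, there is a unique \textbf{threshold} $\lambda_i^t$ with
\begin{equation}\label{eq:update}
x_i^{t+1}(k)=\big(x_i^t(k)+\eta_{it}(g_i^t(k)-\lambda_i^t)\big)^+\qquad\text{for all }k.
\end{equation}
Over a period of rounds $[t_0,t_1)$, we write $G_i(k)=\sum_t\eta_{it}g_i^t(k)$ and $\Lambda_i=\sum_t\eta_{it}\lambda_i^t$, and we call $\sum_t\eta_{it}$ the \textbf{step mass} of the period.

\begin{lemma}\label{lem:proj}
The following hold for any firm using projected gradient ascent.
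\begin{enumerate}
\item[(a)] $\lambda_i^t$ is at most $\max_kg_i^t(k)$, and at least the average of $g_i^t$ over any set $B\supseteq\supp x_i^t$. A firm supported on maximisers of $g_i^t$ does not move.
\item[(b)] Over any period, $G_i(k)-\Lambda_i\leq1$. If $x_i^t(k)>0$ for all $t\in(t_0,t_1]$, then also $\Lambda_i-G_i(k)\leq1$.
\item[(c)] If $g_i^t\to g^*$, then $x_i^t$ is eventually supported on maximisers of $g^*$.
\end{enumerate}
In particular, if all firms learn and $x^t$ converges, its limit is a Nash equilibrium.
\end{lemma}

\begin{proof}
By (\ref{eq:update}), $x_i^{t+1}(k)-x_i^t(k)\geq\eta_{it}(g_i^t(k)-\lambda_i^t)$, with equality if $x_i^{t+1}(k)>0$. Summing over $t$ gives (b), and summing over $k\in B$ gives the lower bound in (a). A threshold above $\max_kg_i^t(k)$ would reduce the total mass. For a firm supported on maximisers, the two bounds coincide, and (\ref{eq:update}) leaves it in place.

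For (c), let $U$ be the set of prices lying in the support infinitely often. Let $k$ minimise $g^*$ over $U$, and let $k^*$ maximise $g^*$ over all prices. If $g^*(k)<g^*(k^*)$, then (a) with $B=U\cup\{k^*\}$ shows that $\lambda_i^t-g_i^t(k)$ eventually exceeds a positive constant. Then $x_i^t(k)$ reaches zero and stays there, contradicting $k\in U$.
\end{proof}

\section{Last-Iterate Convergence \& Equilibrium Selection}

\begin{theorem}\label{thm:main}
Suppose all firms use projected gradient ascent, from any initial strategies.
\begin{enumerate}
\item[(a)] If $m\geq2$, then $x^t$ equals a fixed Nash equilibrium from some round on. In it, one of the following holds:
\begin{enumerate}
\item[(i)] at least two firms post $c$ surely, as they did from the first round;
\item[(ii)] all firms of lowest cost post $c+1$;
\item[(iii)] $m=2$, $D(c+1)=D(c+2)$, no firm has cost $c+1$, and firms $1,2$ post $c+2$.
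\end{enumerate}
\item[(b)] If $m=1$ and every firm $j\geq2$ starts above cost, then $x^t$ equals a fixed Nash equilibrium from some round on. If $c_2\geq c+2$, firm $1$ then serves the whole market, at prices maximising $\pi_1$ over $[0,c_2]$.
\item[(c)] If $m=1$ and $\sup_t\eta_{1t}/\eta_{jt}<\infty$ for every $j$, then $x^t$ converges to a Nash equilibrium.
\end{enumerate}
\end{theorem}

For the auction, the last sentence of (b) says that the top buyer eventually wins every round and pays exactly the second highest value.

We develop the argument here, beginning at the bottom of the support. Define the \textbf{floor} of firm $i$ as $b_i^t=\min\{\min\supp x_i^t,\ c_i+1\}$.

\begin{lemma}\label{lem:floor}
If $k\leq\min\{b_i^t,c_i\}$, then $x_i^{t+1}(k)\leq x_i^t(k)$. Consequently $b_i^t$ is non-decreasing in $t$.
\end{lemma}

\begin{proof}
By (P1), such a $k$ minimises $g_i^t$ over $[k,n]\supseteq\supp x_i^t$, so $g_i^t(k)\leq\lambda_i^t$. This applies in particular to every $k<b_i^t$.
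\end{proof}

Thus the floor is eventually a constant $b_i$. Also, a firm which starts above cost stays there, and its updates coincide with those of the game in which lower prices are forbidden. The restricted bidding sets of \cite{AZL26} are therefore covered by (a) and (b).

\begin{definition}
Firm $i$ is \textbf{passive} if $\sum_t\eta_{it}\max_{k\geq b_i}|g_i^t(k)|<\infty$, and \textbf{active} otherwise.
\end{definition}

\begin{lemma}\label{lem:passive}
The strategy of a passive firm converges. An active firm has $b_i=c_i+1$ and $\sum_t\eta_{it}\lambda_i^t=\infty$.
\end{lemma}

\begin{proof}
For large $t$ the update is a projection onto the face supported in $[b_i,n]$. Projections are non-expansive, so the displacements of a passive firm are summable.

Suppose $b_i\leq c_i$. For large $t$ we have $x_i^t(b_i)>0$, and $g_i^t(b_i)\leq0=g_i^t(c_i)$ is the minimum of $g_i^t$ on $[b_i,n]$. Lemma \ref{lem:proj}(a) gives $\lambda_i^t-g_i^t(b_i)\geq\max_{k\geq b_i}|g_i^t(k)|/(n+1)$, so the firm is passive by Lemma \ref{lem:proj}(b). If $b_i=c_i+1$, then $g_i^t\geq0$ on $[b_i,n]$, so eventually $\lambda_i^t\geq\max_{k\geq b_i}|g_i^t(k)|/(n+1)$. This gives the last claim.
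\end{proof}

We now turn to the top of the support. The next lemma holds however the remaining firms behave.

\begin{lemma}\label{lem:top}
Let $S$ be a set of at least two learning firms, with each $i\in S$ supported in $(c_i,K]$ at round $t_0$. Then this remains so, and $x_i^t(K)$ is non-increasing from $t_0$ on. If moreover $K\geq c_i+3$ and $x_i^{t_1}(K)>0$, then $\Lambda_i\leq7$ over $[t_0,t_1)$.
\end{lemma}

\begin{proof}
By (P2) and Lemma \ref{lem:proj}(a) with $B=(c_i,K]$, we have $\lambda_i^t\geq g_i^t(K)\geq0$, whereas $g_i^t$ vanishes above $K$. With Lemma \ref{lem:floor}, the first two claims follow by induction. If $K\geq c_i+3$, (P2) also gives $g_i^t(K)\leq\frac34g_i^t(K-1)$. Using both halves of Lemma \ref{lem:proj}(b),
$$\Lambda_i\leq1+G_i(K)\leq1+\tfrac34G_i(K-1)\leq1+\tfrac34(1+\Lambda_i),$$
which rearranges to $\Lambda_i\leq7$.
\end{proof}

\begin{proposition}\label{prop:two}
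Suppose all firms learn and at least two are active. Then there is a price $K$ such that every active firm $i$ has $K\in\{c_i+1,c_i+2\}$ and is eventually supported in $(c_i,K]$, with $x_i^t(K)$ positive and non-increasing. In particular, $x^t$ converges.
\end{proposition}

\begin{proof}
Active firms are eventually above cost. By Lemma \ref{lem:top}, the highest price that any of them uses then decreases to a final value $K$, after which each $x_i^t(K)$ is non-increasing. So some active firm $i$ uses $K$ forever. If another active firm abandoned $K$, then $g_i^t(K)=0$ from then on, and Lemma \ref{lem:proj}(b) would give $\sum_t\eta_{it}\lambda_i^t<\infty$, contradicting Lemma \ref{lem:passive}. Hence every active firm $j$ uses $K$ forever, and Lemmas \ref{lem:passive} and \ref{lem:top} force $K\leq c_j+2$. Each active firm thus uses at most two prices, with monotone probabilities.
\end{proof}

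Convergence is now established unless exactly one firm is active. In that case its rivals converge, and what must be excluded is oscillation among several best replies to their limit. We do this, and prove finite termination, in Appendix \ref{app:main}.

\subsection{Sharpness of the Hypotheses}

Neither the assumption on demand nor the coupling of step sizes in (c) can be dropped.

\begin{example}
Take $n=2$, two firms of cost $0$, and $D(2)>D(1)$. The unique best reply to either of the prices $1,2$ is to match it. With a large constant step size, the profile alternates between $(e_1,e_2)$ and $(e_2,e_1)$ forever.
\end{example}

\begin{proposition}\label{prop:counter}
There is a first-price auction with two buyers, an initial profile, and positive, non-increasing, non-summable step sizes $\eta_{1t},\eta_{2t}\to0$, such that $x^t$ does not converge and has a limit point which is not a Nash equilibrium.
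\end{proposition}

In the construction (Appendix \ref{app:counter}), firm $2$ zigzags towards a strategy against which firm $1$ has three best replies. Firm $1$ keeps jumping to a high price, and returns before firm $2$ has reacted by much.

\section{Rates of Convergence}\label{sec:rates}

In this section $m\geq2$ and $n\geq c+3$. Firms $1$ and $2$ use projected gradient ascent and start above cost. Unless stated otherwise, the remaining firms may choose any strategies supported in $(c,n]$ in each round. Prices up to $c$ are excluded, as in \cite[Appendix D.2]{AB25}, because a trajectory can linger arbitrarily long near a zero-profit equilibrium.

Call a period an \textbf{epoch} if its step mass exceeds $8N/\gamma$ for both firms. Lemma \ref{lem:top} gives a bound valid for all step sizes.

\begin{theorem}\label{thm:epochs}
After $n-c-2$ consecutive epochs, firms $1$ and $2$ are supported in $\{c+1,c+2\}$ forever. The number of epochs cannot be reduced.
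\end{theorem}

\begin{proof}
Suppose both are supported in $(c,K]$, with $K\geq c+3$. Since $g_i^t(c+1)\geq\gamma/N$, over an epoch we have $\Lambda_i\geq G_i(c+1)-1>7$. By Lemma \ref{lem:top}, both firms have abandoned $K$ by its end.

For tightness, take $N=2$, $D\equiv1$, the initial profile $(e_n,e_n)$ and step size $17n$, so that each round is an epoch. The best reply to $k\geq c+3$ is $k-1$, by a margin of at least $1/(2n)$. So each round moves both firms from $e_k$ to $e_{k-1}$.
\end{proof}

The tight example is best-reply dynamics in disguise. With small common steps, the strategies spread over many prices, and learning takes far less step mass.

\begin{theorem}\label{thm:fast}
There is an absolute constant $C$ with the following property. If firms $1$ and $2$ use common step sizes $\eta_t\leq1/(\gamma n^2)$, then they are supported in $\{c+1,c+2\}$ forever once the step mass reaches
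$$C\,\frac{N}{\gamma}\,\log n\,\log(Nn).$$
Conversely, for every demand and $N$ learning firms of equal cost, some initial profile above cost requires step mass at least $N/(6\gamma)$.
\end{theorem}

The proof (Appendix \ref{app:fast}) removes a constant fraction of the remaining prices at once, by showing that the squared norm of the strategies on a top window decays geometrically. The averaging in Lemma \ref{lem:top} only just fails to give this decay. The missing slack comes from a dichotomy. Either a firm's threshold is well above the averaging bound, or it quickly accumulates mass just below the window, which raises the threshold of its rival.

\begin{corollary}\label{cor:auction}
In the first-price auction with $m\geq2$, suppose all buyers learn with $\eta_t=1/\sqrt t$ and initially bid below the highest value. After $O(N^2n^2\log^2n\log^2(Nn))$ rounds, all buyers of highest value bid one or two increments below their value forever. If $m\geq3$, play has by then stopped at a Nash equilibrium. In the worst case, $\Omega(N^2n^2)$ rounds are necessary.
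\end{corollary}

\section{Semicoarse Equilibria Without Concavity}

We recall the definition from \cite{AB25}. An admissible deviation moves each action $k$ to each $k'\neq k$ at a rate $\mu(k',k)=Q(k',k)+q(k')\geq0$, where $Q$ is a symmetric matrix and $q$ is a vector. A distribution over outcomes is a \textbf{semicoarse equilibrium} if no player gains in expectation from any admissible deviation. By \cite[Theorem 3.3]{AB25}, for every non-empty set $B$ the following \textbf{$B$-deviation} is admissible: replace each action outside $B$ by a uniform draw from $B$.

\begin{theorem}\label{thm:lp}
Let $m\geq2$. Every outcome in the support of a semicoarse equilibrium is a pure Nash equilibrium, unless $n\geq c+3$ and
\begin{equation}\label{eq:exception}
D(c+1)=D(c+3)\qquad\text{and}\qquad c_j\geq c+3\ \text{ for all }j\geq3.
\end{equation}
If $n\geq c+4$ and (\ref{eq:exception}) holds, some semicoarse equilibrium puts mass $1/3$ on a non-Nash outcome.
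\end{theorem}

Strict concavity of profits gives $D(c+1)>D(c+3)$, and $m\geq3$ gives $c_3=c$. So Theorems 4.1 and 4.2 of \cite{AB25} are special cases. Under (\ref{eq:exception}) the linear programme cannot certify convergence, although gradient ascent terminates by Theorem \ref{thm:main}. The proof is in Appendix \ref{app:lp}.

\section{Concluding Remarks \& Insights}

The number of tied firms governs the known guarantees for mean-based learners, and it matters for semicoarse equilibria. It does not decide whether projected gradient ascent converges. The reason is a feature which time-average constraints do not record: the projection sets probabilities exactly to zero, and a top price abandoned by two competing firms never returns.

Several questions remain. The bounds in Theorem \ref{thm:fast} differ by a factor of $\log n\log(Nn)$, and we have proved no rate for a unique firm of lowest cost. We have assumed exact gradients. Finally, (P2) uses that costs lie on an evenly spaced price grid, and we do not know whether vanishing step sizes ensure convergence on other grids.

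\begin{thebibliography}{99}
\bibitem{A24} M.~\c{S}. Ahunbay. First-order (coarse) correlated equilibria in non-concave games. Preprint, 2024.
\bibitem{AB25} M.~\c{S}. Ahunbay and M. Bichler. Semicoarse correlated equilibria and LP-based guarantees for gradient dynamics in normal-form games. arXiv:2502.20466, 2025.
\bibitem{AZL26} M.~\c{S}. Ahunbay, W. Zheng and T. Lin. Gradient dynamics in first-price auctions: iterative strategy elimination via cubic potentials. arXiv:2606.05108, 2026.
\bibitem{BHH26} M. Bichler, P. Hierhager and J.-S. H\"ohener. Global last-iterate convergence of symmetric gradient play in M\"obius pricing games. arXiv:2611.28897, 2026.
\bibitem{BDBAPS26} J. B\"urgermeister, J. Durmann, M. Bichler, M.~\c{S}. Ahunbay, B. Pradelski and M. Scarsini. Simultaneous gradient learning in first-price auctions. arXiv:2610.38487, 2026.
\bibitem{CDLWZ25} Y. Cai, C. Daskalakis, H. Luo, C.-Y. Wei and W. Zheng. Proximal regret and proximal correlated equilibria: a new tractable solution concept for online learning and games. arXiv:2511.01852, 2025.
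\bibitem{DHLZ22} X. Deng, X. Hu, T. Lin and W. Zheng. Nash convergence of mean-based learning algorithms in first price auctions. In \emph{The Web Conference}, 2022.
\bibitem{FLN16} M. Feldman, B. Lucier and N. Nisan. Correlated and coarse equilibria of single-item auctions. In \emph{WINE}, 2016.
\bibitem{MLJR26} A. Maiti, J. Liu, K. Jamieson and L.~J. Ratliff. Revisiting the Bertrand paradox via equilibrium analysis of no-regret learners. arXiv:2602.21620, 2026.
\bibitem{NZ26} N. Nisan and E. Zerah. Domination-avoiding learning agents cannot collude. arXiv:2606.01275, 2026.
\bibitem{SFJ26} A. Soleymani, G. Farina and P. Jaillet. Exact-form regret for gradient descent, mirror descent and follow-the-regularized-leader. arXiv:2609.09466, 2026.
\bibitem{Z03} M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.
\end{thebibliography}

\appendix

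\section{Omitted Proofs}

\subsection{Last-Iterate Convergence \& Equilibrium Selection}\label{app:main}

Throughout this subsection, statements about round $t$ are meant for all sufficiently large $t$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
We first record how loss-making prices disappear.
\begin{itemize}
\item[($*$)] If $D(k)>0$ and all firms are eventually supported in $[k,n]$, then every firm $j$ with $c_j>k$ is eventually supported in $(k,n]$.
\end{itemize}
Otherwise $b_j=k$, so $j$ is passive by Lemma \ref{lem:passive}, although $|g_j^t(k)|\geq|\pi_j(k)|/N>0$.

Applying ($*$) for $k=0,\dots,c$, all firms are supported in $[c,n]$, and only those of lowest cost can use $c$. By Lemma \ref{lem:floor}, each $x_j^t(c)$ is non-increasing. Let $Z$ be the set of firms with $x_j^t=e_c$ eventually. For every other firm, $x_j^t(>c)$ is bounded away from zero. Hence if firm $i$ has cost $c$ and $Z\subseteq\{i\}$, then $g_i^t(c+1)$ is bounded away from zero. Such a firm is active, and so is not in $Z$. This leaves two cases.

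Suppose $|Z|\geq2$, and set $P=c$. If a firm of cost $c$ has $x_i^{t+1}=e_c$ in any round, then (\ref{eq:update}) at price $c+1$ gives $\lambda_i^t\geq0$, and (\ref{eq:update}) at price $c$ gives $x_i^t=e_c$. So the firms in $Z$ started at $e_c$, which is (i).

Otherwise $Z=\emptyset$ and all firms of lowest cost are active. Let $P$ be the price $K$ of Proposition \ref{prop:two}, and let $x^*$ be the limit profile. If $P=c+1$, we have (ii). If $P=c+2$, then by Lemma \ref{lem:proj}(c), $P$ is a best reply to $x^*_{-i}$ for every firm $i$ of lowest cost. Against a pure profile in the support of $x^*_{-i}$, the lowest rival price is $c+1$ or $c+2$. So $c+1$ earns at least as much as $c+2$. It earns strictly more unless $D(c+1)=D(c+2)$, exactly one rival posts $c+2$, and the others post more. It follows that $m=2$, that $x_1^*=x_2^*=e_P$, and that the other firms are supported above $P$ in $x^*$. As $x^*$ is an equilibrium, none of them has cost $c+1$. Since $x_1^t(P)$ and $x_2^t(P)$ are non-increasing, they already equal $1$, which is (iii).

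In all cases $D(P)>0$, and at least two firms post $P$ surely, including every firm of cost below $P$. Applying ($*$) for $k\leq P$, all firms are supported in $[P,n]$, and those of cost above $P$ are supported in $(P,n]$. A firm of cost at least $P$ therefore earns zero throughout its support and cannot earn more, so it does not move. The profile is thus constant, and it is an equilibrium by Lemma \ref{lem:proj}.
\end{proof}

For the other two parts we need to understand a lone active firm.

\begin{lemma}\label{lem:one}
Suppose $a$ is the only active firm. Let $M=\min_{j\neq a}\min\{b_j,c_j\}$ and $s_t=x_a^t(>M)$. Then $m=1$, $a=1$ and $M>c$. Moreover, $\sum_t\eta_{jt}s_t<\infty$ for some $j\neq1$. Finally, $g_1^t(k)=\pi_1(k)$ for $k<M$, and $g_1^t(M)$ is non-decreasing in $t$.
\end{lemma}

\begin{proof}
The rivals of $a$ converge and are supported in $[M,n]$. By Lemma \ref{lem:floor}, their probabilities of posting $M$ are non-increasing. So $w_a^t(k)=1$ for $k<M$, while $w_a^t(M)$ and $R^t=\prod_{j\neq a}x_j^t(>M)$ are non-decreasing.

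Suppose first that $g_a^t$ eventually vanishes above $M$. Since $a$ is active, some $k\in(c_a,M]$ has $\pi_a(k)>0$, and $g_a^t(k)\geq\pi_a(k)/N$. Lemma \ref{lem:proj}(c) then gives $s_t=0$.

Otherwise $M<n$, $D(M+1)>0$, and $R^t\geq r$ for some $r>0$. Let $j$ attain the minimum defining $M$. If $M<c_j$, then $M=b_j$ and $|g_j^t(M)|\geq|\pi_j(M)|s_t/N$. If $M=c_j$, then $M+1\geq b_j$ and $g_j^t(M+1)\geq\pi_j(M+1)rs_t/N$. As $j$ is passive, $\sum_t\eta_{jt}s_t<\infty$.

In either case $\liminf s_t=0$. Since $a$ is above cost, $c_a<M\leq c_j$ for all $j\neq a$. The remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The rivals of firm $1$ stay above cost, so $g_1^t(c+1)=\gamma$ and firm $1$ is active. It suffices to show that its rivals stop moving. Then $g_1^t$ is constant, and firm $1$ stops by Lemma \ref{lem:proj}(a,c).

Suppose another firm is active. By Proposition \ref{prop:two}, that firm has cost $c+1$ and posts $K=c+2$ surely, while firm $1$ is supported in $\{c+1,K\}$ with $x_1^t(K)>0$. By Lemma \ref{lem:proj}(c), $K$ is a best reply of firm $1$ in the limit; in particular $D(K)>0$. Rivals of cost at least $K$ earn zero and cannot earn more, so they do not move. For a rival of cost $c+1$, the price $K$ is the unique maximiser of its gradient, so its probability is positive and non-decreasing. Two such rivals would make $c+1$ strictly better than $K$ for firm $1$ in the limit. Hence the active rival is the only one, and all rivals have stopped.

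Suppose now that only firm $1$ is active, as must be the case if $c_2\geq c+2$. In Lemma \ref{lem:one} we have $M=c_2$, and here $g_1^t(k)=\pi_1(k)$ for all $k\leq M$. Let $K$ be the highest price which firm $1$ uses infinitely often. If $K\leq M$, no rival can sell above cost, so they all stop, and Lemma \ref{lem:proj}(c) gives the stated outcome. Assume then that $K>M$.

We claim that $x_j^t(>K)$ and $x_j^t(\geq K)$ are non-increasing for every rival $j$. This is trivial if $c_j\geq K$. Otherwise $g_j^t=0\leq\lambda_j^t$ above $K$. This settles the first quantity, and also the second when $\lambda_j^t\geq g_j^t(K)$. When $\lambda_j^t<g_j^t(K)$, (P2) gives $\sum_{c_j<k<K}(g_j^t(k)-\lambda_j^t)\geq0$, so the mass below $K$ does not decrease. This proves the claim, and hence $g_1^t(K)$ is non-increasing.

Let $V$ be the maximum of $\lim_tg_1^t$, and let $B=\{k\leq M:\pi_1(k)=V\}$. By Lemma \ref{lem:proj}(c), $x_1^t(B)=1-s_t$ and $g_1^t(K)\downarrow V$. As $g_1^t(K)\geq g_1^t(k)$ for $k\in B$, (\ref{eq:update}) shows that
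$$d_t=\sum_{k\in B}\big(x_1^t(k)-x_1^t(K)\big)^+$$
is non-increasing. But $1-(|B|+1)s_t\leq d_t\leq1-s_t$ and $\liminf s_t=0$. So $d_t=1$ and $s_t=0$ for all large $t$, contradicting $K>M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
By Lemma \ref{lem:passive} and Proposition \ref{prop:two}, we may assume that exactly one firm is active. Lemma \ref{lem:one} and the hypothesis then give $\sum_t\eta_{1t}s_t<\infty$. Gradients are bounded, so $s_{t+1}\geq s_t-C'\eta_{1t}$ for a constant $C'$, and hence $s_{t+1}^2\geq s_t^2-2C'\eta_{1t}s_t$. Thus $s_t^2+2C'\sum_{\tau<t}\eta_{1\tau}s_\tau$ is non-decreasing and bounded. So $s_t$ converges, necessarily to $0$.

Let $V$ be the maximum of $\lim_tg_1^t$, and now let $B=\{k<M:\pi_1(k)=V\}$. By Lemma \ref{lem:proj}(c), $x_1^t(B\cup\{M\})\to1$. If $B$ is empty, we are done. Otherwise, prices $k,k'\in B$ have equal gradients. By (\ref{eq:update}), $x_1^t(k)-x_1^t(k')$ moves monotonically towards zero without crossing it, and so converges. It remains to show that $x_1^t(M)$ converges. Put
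$$d_t=x_1^t(B)-|B|\,x_1^t(M)=1-(|B|+1)\,x_1^t(M)-o(1).$$
Lemma \ref{lem:one} gives $g_1^t(M)\leq V$, so $d_{t+1}\geq d_t$ whenever $x_1^{t+1}(M)>0$. If $x_1^t(M)$ is eventually positive, then $d_t$ converges. If not, let $t'\leq t$ be the last round with $x_1^{t'}(M)=0$. Then $d_t\geq d_{t'}\to1$, so $x_1^t(M)\to0$. Thus $x^t$ converges, and its limit is an equilibrium by Lemma \ref{lem:proj}.
\end{proof}

\subsection{Sharpness of the Hypotheses}\label{app:counter}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $n=10$, $c_1=0$ and $c_2=4$. Rescale the utilities so that $\pi_1(k)=k$ and $\pi_2(k)=k-4$. On the prices $3,\dots,10$, define
\begin{align*}
y^*&=\tfrac1{210}(140,2,2,2,8,50,3,3),\\
v_3&=\tfrac1{16}(-7,1,1,1,1,1,1,1),\\
v_7&=\tfrac1{16}(-23,-7,9,25,17,-7,-7,-7).
\end{align*}
Here $v_k$ is the gradient of firm $2$ against $e_k$ on these prices, minus its mean. Against $e_2$, this gradient is zero. Against $y^*$, firm $1$ earns exactly $2$ at the prices $2,3,7$, and less than $1.9$ elsewhere.

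Consider profiles where $x_1=x$ is supported in $\{2,3,7\}$ and $x_2=y^*-\alpha v_3-\beta v_7$, with $0<\alpha,\beta<\rho$. Then
$$g_1(2)=2,\qquad g_1(3)=2-\frac{21\alpha+69\beta}{32},\qquad g_1(7)=2-\frac{49\alpha-175\beta}{32}.$$
Fix $\rho$ so small that these three values exceed all other entries of $g_1$, and $x_2$ is positive on $[3,10]$. By Lemmas \ref{lem:proj}(a) and \ref{lem:floor}, firm $1$ stays on $\{2,3,7\}$ and firm $2$ stays on $[3,10]$. As long as $\alpha$ and $\beta$ remain positive, the update of firm $2$ is
$$(\alpha,\beta)\mapsto\big(\alpha-\eta_{2t}x(3),\ \beta-\eta_{2t}x(7)\big).$$

Start with $\alpha<\beta$ and repeat four phases. In each, one firm moves with a sufficiently small constant step, and for now the other has step zero.
\begin{enumerate}
\item Firm $1$ moves. Its unique best reply is $7$, so it reaches $e_7$. In particular, the phase ends with $x(7)>1/2$ and $\beta x(3)<\alpha x(7)$.
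\item Firm $2$ moves. The pair $(\alpha,\beta)$ follows a ray which meets $\beta=0$ at a positive $\alpha$. Stop with $0<\beta<\alpha/100$.
\item Firm $1$ moves. Now $g_1(7)-2<2(g_1(3)-2)<0$, so $g_1(2)$ and $g_1(3)$ both exceed the mean of the three gradients. Thus $x(2)$ and $x(3)$ grow linearly until $x(7)$ is exhausted. Afterwards $x(7)=0$, and $x(3)$ decreases linearly. Stop with $0<x(3)<\alpha$, $x(7)<1/4$ and $\alpha x(7)<\beta x(3)$.
\item Firm $2$ moves. The ray meets $\alpha=0$ at a positive $\beta$, after step mass $\alpha/x(3)>1$. Stop shortly before, with step mass above $1$ and $0<\alpha<\beta$.
\end{enumerate}
Each phase has finitely many rounds, and the next relies only on the strict inequalities listed at its end. By continuity, the idle firm may be given a sufficiently small positive step without violating them or the positivity of $\alpha,\beta$. Choosing the steps phase by phase, each below half of all earlier ones, makes both sequences non-increasing and vanishing.

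Phase 4 makes $\sum_t\eta_{2t}$ infinite. Since $x(7)$ rises above $1/2$ and falls below $1/4$ in every cycle, $x^t$ does not converge, and $\sum_t\eta_{1t}$ is infinite too. Some limit point has $x_1(7)\geq1/2$ and $x_2(3)\geq2/3$. There firm $2$ uses a loss-making price, so this is not an equilibrium.
\end{proof}

\subsection{Rates of Convergence}\label{app:fast}

We need an estimate for one coordinate whose discretisation error does not grow with the number of rounds.

\begin{lemma}\label{lem:scalar}
Let $v\in\mathbb R$, $\xi_t\geq0$ and $0\leq a_t\leq\bar a$, with $\xi_{t+1}\leq(\xi_t+a_tv)^+$ for $t\in[t_0,t_1)$. Then
$$\tfrac12\big(\xi_{t_1}^2-\xi_{t_0}^2\big)\leq v\sum_{t_0\leq t<t_1}a_t\xi_t+\bar a|v|(\xi_{t_0}+\xi_{t_1}).$$
\end{lemma}

\begin{proof}
Let $\psi(\xi)=\frac12((\xi-\bar av)^+)^2$ if $v\geq0$, and $\psi(\xi)=\frac12\xi^2+\bar a|v|\xi$ if $v<0$. On $\xi\geq0$, the function $\psi$ is non-decreasing and $|\psi(\xi)-\xi^2/2|\leq\bar a|v|\xi$. So it suffices to check that $\psi((\xi+av)^+)-\psi(\xi)\leq av\xi$ for $0\leq a\leq\bar a$.

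If $v\geq0$, convexity bounds the left side by $av\,\psi'(\xi+av)\leq av\xi$. If $v<0$ and $\xi\geq a|v|$, it equals $av\xi+a^2v^2/2-a\bar av^2\leq av\xi$. If $v<0$ and $\xi<a|v|$, it equals $-\psi(\xi)\leq av\xi$.
\end{proof}

Assume the hypotheses of Theorem \ref{thm:fast}, and shift prices so that $c=0$. Since $g_i^t(1)\geq\gamma/N$, Lemma \ref{lem:proj}(b) shows that over any period of step mass $\tau$,
\begin{equation}\label{eq:clock}
\Lambda_i\geq\gamma\tau/N-1\qquad(i=1,2).
\end{equation}
Fix $\varepsilon=1/500$ and $\omega=\varepsilon/100$. Suppose firms $1$ and $2$ are supported in $[1,K]$, where $K\geq1/\omega$. Put
$$h=K-\lfloor\omega K\rfloor,\qquad W=(h,K],\qquad J=[3K/4,h],$$
so that $|W|\leq\omega K$ and $|J|\geq K/5$. For $i=1,2$, write
$$s_i^t=x_i^t(W),\qquad z_i^t=x_i^t(J),\qquad F_i^t(k)=x_i^t(>k)+\tfrac12x_i^t(k),\qquad\ell_i^t=\eta_t\lambda_i^t.$$
The \textbf{energy} is $E^t=E_1^t+E_2^t\leq1$, where $E_i^t=\frac12\sum_{k\in W}x_i^t(k)^2$.

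Let $p_t$ be the probability that all firms $j\geq3$ post above $h$, and set $a_t=\eta_tp_tK\pi_1(h)/h$. Since $\pi_1(k)/k$ is non-increasing, we have $a_t\leq\eta_tK\gamma\leq1/K$, and
\begin{equation}\label{eq:grad}
\eta_tg_1^t(k)\leq a_tF_2^t(k)\leq a_ts_2^t\quad(k\in W),\qquad\eta_tg_1^t(k)\geq\frac kK\,a_tF_2^t(k)\quad(1\leq k\leq h).
\end{equation}
In $\sum_{k\leq h}kF_2^t(k)$, the coefficient of $x_2^t(q)$ is $q^2/2\geq K^2/4$ for $q\in J$, and at least $h^2/2$ for $q\in W$. Averaging the gradient over $[1,K]$ therefore gives
\begin{equation}\label{eq:thr}
\ell_1^t\geq a_t\big((\tfrac12-\omega)s_2^t+\tfrac14z_2^t\big).
\end{equation}
Both (\ref{eq:grad}) and (\ref{eq:thr}) also hold with the firms exchanged.

\begin{lemma}\label{lem:block}
Let $S=\max\{s_1^{t_0},s_2^{t_0}\}>0$. There is a non-empty period $[t_0,t_1)$ of step mass at most $3N/\gamma$, during which $s_1^t,s_2^t\leq2S$, such that
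$$E^{t_1}\leq E^{t_0}-\frac1{48}\sum_{t_0\leq t<t_1}a_ts_1^ts_2^t.$$
\end{lemma}

\begin{proof}
By symmetry assume $S=s_2^{t_0}$. Let $L=100S/K$, so that $L\leq1$ and $|W|L\leq\varepsilon S$. Let $t_1$ be the first round with $\sum_{t_0\leq t<t_1}\ell_2^t\geq L$. By (\ref{eq:clock}) and $\eta_t\leq1/\gamma$, the period has step mass at most $3N/\gamma$. Write $A_t=\sum_{t_0\leq\tau<t}a_\tau s_1^\tau$ and $A=A_{t_1}$.

\emph{A priori bounds.} For $t<t_1$, (\ref{eq:thr}) for firm $2$ gives $A_t\leq2.1L$. Up to such a round, each coordinate of $x_2$ in $W$ has lost at most $L$ and gained at most $A_t$. Hence
\begin{equation}\label{eq:frozen}
(1-\varepsilon)S\leq s_2^t\leq2S,\qquad F_2^t(k)\leq F_2^{t_0}(k)+3\varepsilon S\quad(k\in W).
\end{equation}
One round increases $s_1$ by at most $2|W|a_tS$. This is at most $2\omega S$, and it is at most $2|W|a_ts_1^t$ when $s_1^t\geq S$. Counting from the last round with $s_1\leq S$, and bounding the first and last increments separately, we get $s_1^t\leq(1+4\omega+6\varepsilon)S\leq2S$ for all $t\leq t_1$. So each round adds at most $2S/K=L/50$ to $A_t$, and $A\leq3L$.

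\emph{Energy of firm $2$.} For $k\in W$, let $H(k)=\sum_ta_tF_1^t(k)\leq3L$. Induction on (\ref{eq:update}), using (\ref{eq:grad}) and $\ell_2^t\geq0$, gives $x_2^{t_1}(k)\leq(x_2^{t_0}(k)-L)^++H(k)$. For $y,H\geq0$,
$$\tfrac12\big((y-L)^++H\big)^2-\tfrac12y^2\leq y(H-L)+\tfrac12(L^2+H^2).$$
Summing over $W$,
\begin{equation}\label{eq:E2}
E_2^{t_1}-E_2^{t_0}\leq\sum_ta_t\sum_{k\in W}x_2^{t_0}(k)F_1^t(k)-SL+5\varepsilon SL.
\end{equation}

\emph{Energy of firm $1$.} Let $t'$ be the first round in $[t_0,t_1]$ with $A_{t'}\geq3L/2$, or $t_1$ if there is none. Then $A_{t'}\leq(\frac32+\frac1{50})L$. For $t\in[t',t_1)$ and $k\in J$, (\ref{eq:update}) and (\ref{eq:grad}) give $x_2^t(k)\geq\frac34A_t-L\geq L/8$. Hence $z_2^t\geq KL/40\geq2S$ in these rounds.

For $k\in W$, put $v(k)=F_2^{t_0}(k)-S/2+4\varepsilon S$. By (\ref{eq:grad}), (\ref{eq:thr}) and (\ref{eq:frozen}),
$$\eta_tg_1^t(k)-\ell_1^t\leq\begin{cases}a_t\,v(k)&t\in[t_0,t'),\\ a_t\,(v(k)-S/2)&t\in[t',t_1).\end{cases}$$
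Both $|v(k)|$ and $|v(k)-S/2|$ are at most $S$. Apply Lemma \ref{lem:scalar} with $\bar a=1/K$ to each coordinate, on each of the two periods. The error terms total at most $8S^2/K=0.08SL$, so
\begin{equation}\label{eq:E1}
E_1^{t_1}-E_1^{t_0}\leq\sum_ta_t\sum_{k\in W}x_1^t(k)F_2^{t_0}(k)-(\tfrac12-4\varepsilon)SA-\tfrac12S(A-A_{t'})+0.08SL.
\end{equation}

\emph{Cancellation.} The two firms' shares in any pair of prices from $W$ sum to one, so
$$\sum_{k\in W}\big(x_1^t(k)F_2^{t_0}(k)+x_2^{t_0}(k)F_1^t(k)\big)=s_1^tS.$$
The double sums in (\ref{eq:E2}) and (\ref{eq:E1}) therefore add up to $SA$. Consequently,
$$E^{t_1}-E^{t_0}\leq\tfrac12SA_{t'}-SL+(17\varepsilon+0.08)SL\leq(0.76-1+0.114)SL\leq-\tfrac18SL.$$
Finally, $\sum_ta_ts_1^ts_2^t\leq2SA\leq6SL$.
\end{proof}

Lemma \ref{lem:block} says that interaction within the window dissipates energy. We next show that, without interaction, the window empties anyway.

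\begin{lemma}\label{lem:contract}
From any round $t_0$, there is a period $[t_0,t_*)$ of step mass at most $6N/\gamma$ with $E^{t_*}\leq\frac{385}{386}E^{t_0}$.
\end{lemma}

\begin{proof}
Concatenate periods from Lemma \ref{lem:block} until the energy is zero, in which case we are done, or the step mass is at least $3N/\gamma$. Then $\Lambda_1,\Lambda_2\geq2$ by (\ref{eq:clock}), and
\begin{equation}\label{eq:I}
I:=\sum_{t_0\leq t<t_*}a_ts_1^ts_2^t\leq48\,(E^{t_0}-E^{t_*}).
\end{equation}
Each of these periods starts with energy at most $E^{t_0}$. By Cauchy--Schwarz, $s_i^t\leq2\sqrt{2|W|E^{t_0}}$ throughout. So on $W$ we have $\eta_tg_i^t\leq\delta:=2\sqrt{2|W|E^{t_0}}/K$, and hence $(x_i^{t+1}(k)-\delta)^+\leq x_i^t(k)$.

Let $\Psi_i^t=\frac12\sum_{k\in W}((x_i^t(k)-\delta)^+)^2$. By convexity, (\ref{eq:update}) and (\ref{eq:grad}),
$$\Psi_i^{t+1}-\Psi_i^t\leq\sum_{k\in W}(x_i^{t+1}(k)-\delta)^+\big(\eta_tg_i^t(k)-\ell_i^t\big)\leq a_ts_1^ts_2^t-2\ell_i^t\Psi_i^{t+1},$$
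where the last step also uses $y\geq y^2$ on $[0,1]$. As $\prod_t(1+2\ell_i^t)\geq1+2\Lambda_i\geq5$, we obtain $\Psi_i^{t_*}\leq E_i^{t_0}/5+I$. Now $y^2/2\leq((y-\delta)^+)^2+\delta^2$ for $y\geq0$, and $|W|\delta^2\leq8\omega^2E^{t_0}$. Thus
$$E^{t_*}\leq\tfrac25E^{t_0}+4I+16\omega^2E^{t_0}\leq\tfrac12E^{t_0}+4I.$$
Substituting (\ref{eq:I}) gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
After $O(\log(NK))$ applications of Lemma \ref{lem:contract}, both $s_1^t$ and $s_2^t$ are at most $1/(2NK^2)$. Then $g_i^t\leq\gamma/(2NK)$ on $W$, whereas $\lambda_i^t\geq g_i^t(1)/K\geq\gamma/(NK)$. So the bound on $s_1^t,s_2^t$ persists, and each coordinate in $W$ falls by at least $\eta_t\gamma/(2NK)$ per round until it is zero. A further step mass of $O(1/\gamma)$ empties $W$, permanently by Lemma \ref{lem:top}.

Thus step mass $O((N/\gamma)\log(Nn))$ replaces $K$ by $h\leq(1-\omega/2)K$. After $O(\log n)$ such stages, $K<1/\omega$. The proof of Theorem \ref{thm:epochs} then finishes in $O(1)$ epochs, each of step mass at most $9N/\gamma$.

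For the lower bound with $N\geq3$, start firm $1$ at $e_3$ and all others at $e_1$. The others never move, so $\lambda_1^t\leq\gamma/N$, and firm $1$ needs step mass at least $N/\gamma$ to abandon price $3$. For $N=2$, start both firms at $e_3$. Then $\lambda_i^t\leq3\gamma$, so step mass at least $1/(3\gamma)$ is needed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:auction}]
Here $\gamma=1/n$, and all firms stay in $(c,n]$ by Lemma \ref{lem:floor}. From round $n^2$ on, Theorem \ref{thm:fast} applies to every pair of lowest-cost firms. The period $[n^2,T)$ has step mass at least $2(\sqrt T-n)$, and the first $T$ rounds have step mass at most $2\sqrt T$. This gives the first claim and the lower bound.

Now let $m\geq3$, with all lowest-cost firms supported in $\{c+1,c+2\}$. For each of them, the price $c+2$ wins at most a third of the market. So $g_i^t(c+1)-g_i^t(c+2)\geq\min\{\gamma/N,\gamma/3\}=\gamma/N$. By Lemma \ref{lem:proj}(a), they all post $c+1$ after a further step mass of $2N/\gamma$.

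A firm of cost above $c+1$ then has gradient at most $-\gamma/N$ at $c+1$, and zero above it. Averaging over $(c,n]$ shows that it abandons $c+1$ within another $2N/\gamma$. Every firm is now supported on best replies.
\end{proof}

\subsection{Semicoarse Equilibria Without Concavity}\label{app:lp}

\begin{proof}[Proof of Theorem \ref{thm:lp}]
Let $\sigma$ be a semicoarse equilibrium; all outcomes below are in its support. If a deviation, or a sum of deviations, has non-negative gain at every outcome, then its gain is zero at every outcome. Applied to the $[c_i,n]$-deviation, this shows that no firm makes a loss. In particular, the market price is always at least $c$. Let $P$ be the larger of $c+1$ and the highest market price.

For a firm with $c_i<P$, prices outside $(c_i,P]$ earn zero, so the $(c_i,P]$-deviation never hurts. Hence a firm of cost $c$ posts a price in $(c,P]$ whenever all its rivals post above $c$. It follows that an outcome with market price $c$ has two firms posting $c$, and is an equilibrium. It also follows that at market price $P$, all lowest-cost firms post $P$. This settles the case $P=c+1$.

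Suppose $P\geq c+2$, and sum the $(c,P)$-deviations of the $m$ lowest-cost firms. Let $\bar\pi>0$ be the average of $\pi_1$ over $(c,P)$. Then $\bar\pi\geq\pi_1(P)/2$, with equality only if $D(c+1)=D(P)$. At a market price below $P$, none of these deviations hurts. At market price $P$, their total gain is $m\bar\pi-\theta\pi_1(P)\geq0$, where $\theta\leq1$ is the joint share of these firms. All gains thus vanish. So $m=2$, $D(c+1)=D(P)$, and $\theta=1$ whenever the market price is $P$.

At such an outcome, any firm $j\geq3$ with $c_j<P$ would strictly gain from its $(c_j,P]$-deviation. So there is no such firm. If $P\geq c+3$, we have shown (\ref{eq:exception}). If $P=c+2$, the outcomes with market price $P$ are equilibria. At market price $c+1$, the vanishing gains force firms $1$ and $2$ to post $c+1$, which is again an equilibrium.

Conversely, assume (\ref{eq:exception}) and $n\geq c+4$. Let firms $1$ and $2$ post the same price, drawn uniformly from $\{c+1,c+2,c+3\}$, and let the others post $n$. The others earn zero and cannot earn more. Label prices relative to $c$. For firm $1$ or $2$, the only profitable move is from $3$ to $2$. Keeping three of the unprofitable moves, the gain from an admissible deviation is at most
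$$\frac\gamma3\Big(\tfrac12\mu(2,3)-\tfrac12\mu(1,3)-\mu(3,2)-\tfrac12\mu(2,1)\Big).$$
The symmetry of $Q$ gives $\mu(2,3)+\mu(1,2)+\mu(3,1)=\mu(3,2)+\mu(2,1)+\mu(1,3)$, which is the triplet identity of \cite{AB25}. So the gain is non-positive, and the distribution is a semicoarse equilibrium. The outcome in which both firms post $c+3$ is not a Nash equilibrium.
\end{proof}

\end{document}
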